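\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\p}{\mathtt{p}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\sid}{\sqrt{id}\,}
\newcommand{\sn}{\sqrt{\lnot}\,}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eq}{\dashv\vdash}
\newcommand{\HQCL}{\textbf{HQCL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Holistic arguments: completeness and complexity]
{Completeness and complexity of holistic logical arguments in quantum computation}
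\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In holistic quantum computational logic a formula describes a
quantum circuit, and the meanings of its parts are reduced states of
one global meaning. The consequence relation of this logic has been
known through lists of valid and invalid arguments. We give a finite
complete calculus and a polynomial-time decision procedure for all
\emph{tame} formulas: those in which no Toffoli gate is controlled by
a formula that has probability $\frac12$ on every input. All Boolean
formulas are tame, and so are all formulas without constants and
ancillas. Beyond this class the picture changes abruptly. One
variable, negation, conjunction and the Hadamard transform of Falsity
already give an EXPTIME-complete consequence relation. The whole
logic is decidable in exponential space, but it has no finite
analytic calculus.
\end{abstract}

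\maketitle

\section{Introduction}

To know a logic is, among other things, to be able to tell its good
arguments from its bad ones. When meanings are computed from the
parts to the whole, one can usually rely on an algebra of
truth-values for this purpose. What can take the place of such an
algebra when the meaning of the whole comes first?

\emph{Holistic quantum computational logic} (\HQCL) gives this
question a precise form. Its formulas denote density operators, its
connectives are reversible gates, and the meaning of a subformula is
a reduced state of the meaning of its context.\footnote{A general
presentation of quantum computational logics is \cite{Book}.} Dalla
Chiara, Giuntini, Leporini and Sergioli \cite{DGLS} proved that its
consequence relation is transitive and settled a number of particular
arguments (Theorems 5.1--5.3 of their paper). For instance, a
conjunction implies its members, but it is not idempotent,
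commutative or associative. Freytes, Giuntini and Sergioli \cite{FGS}
later studied tautologies and contradictions for the Toffoli
conjunction of non-factorized states. A completeness theorem is
available for a \emph{compositional} quantum computational logic
\cite{FD}, and an earlier holistic semantics was shown to
characterize the same logic as its compositional counterpart
\cite{DGL}. These results do not apply to \HQCL, where a conjunction
can have different probabilities for the same meanings of its
members. We know of no earlier complete calculus or complexity bound
for \HQCL, even for its Boolean fragment.

We will see that the structure of this logic depends on the position
of \emph{coins}. A coin is a formula, such as $\hh:=\sid\ff$, that is
true with probability $\frac12$ on every input. A formula is
\emph{tame} when no coin controls a Toffoli gate in it. Our results
are the following.
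\begin{itemize}
\item Consequence between tame formulas is axiomatized by a finite
calculus and is decidable in polynomial time
(Theorem~\ref{th:complete}). This covers the whole Boolean fragment,
as well as all the formulas in the lists of \cite{DGLS}, with their
schematic letters read as variables.
\item Consequence is EXPTIME-complete for the formulas built from one
variable and $\hh$ by $\lnot$ and $\land$. For the whole language it
belongs to EXPSPACE, and it is EXPTIME-complete if violations of less
than doubly exponentially small size are disregarded
(Theorem~\ref{th:complexity}).
\item No finite analytic calculus axiomatizes the whole of \HQCL\
(Corollary~\ref{co:nocalculus}). This needs no unproved
complexity-theoretic assumption.
\end{itemize}
The upper bounds are fairly direct once the semantics has been put in
a local form (Section~2). The main work lies in the construction of
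countermodels (Section~3) and in the lower bound (Section~5).

\section{The mathematical environment}

We use the language and the semantics of \cite{DGLS}. Atomic formulas
are the \emph{variables} $\qq,\rr,\ldots$ and the \emph{constants}
$\vt,\ff$. Compound formulas have the forms $\lnot\alpha$,
$\sn\alpha$, $\sid\alpha$, $\alpha\uplus\delta$ and
$\intercal(\alpha,\beta,\delta)$. One puts
$\alpha\land\beta:=\intercal(\alpha,\beta,\ff)$ and
$\alpha\lor\beta:=\lnot(\lnot\alpha\land\lnot\beta)$. Logical
consequence does not depend on the choice of a truth-perspective
\cite[Lemma 4.3]{DGLS}, so we work in the canonical basis of
$\mathbb C^2$. We write $\mathsf X,\mathsf Y,\mathsf Z$ for the Pauli
matrices, and $P_0,P_1$ for the projections onto $|0\rangle$ and
$|1\rangle$.

The space $\mathcal H^\alpha$ has one qubit for each atomic
occurrence in $\alpha$. The gates of $\lnot$, $\sn$ and $\sid$ apply
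to the last qubit, respectively,
\[
\mathsf X,\qquad \tfrac{1-i}2\I+\tfrac{1+i}2\mathsf X,\qquad
\tfrac1{\sqrt2}(\mathsf X+\mathsf Z).
\]
The gates of $\uplus$ and $\intercal$ apply $\mathsf X$ to the last
qubit of the last argument, controlled by the last qubits of the
other arguments, which we call the \emph{controls}. The circuit
$U_\alpha$ is the identity if $\alpha$ is atomic. Otherwise it is the
tensor product of the circuits of the arguments, followed by the gate
of the principal connective. The \emph{probability} $\p(\rho)$ of a
density operator $\rho$ is the expectation of $P_1$ on its last
qubit.

\begin{definition}\emph{(Holistic model and logical consequence)}

A \emph{model} chooses, separately for each context $\gamma$, a
density operator of $\mathcal H^\gamma$, the input of $U_\gamma$. The
\emph{contextual meaning} of an occurrence of $\beta$ in $\gamma$ is
$U_\beta\rho U_\beta^\dagger$, where $\rho$ is the reduced state of
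the input on the qubits of that occurrence. All occurrences of
$\beta$ in $\gamma$ must have the same contextual meaning
$\mathtt{Hol}^\gamma(\beta)$, and the contextual meanings of $\ff$
and $\vt$ must be $P_0$ and $P_1$.

We write $\alpha\vDash\beta$ iff
$\p(\mathtt{Hol}^\gamma(\alpha))\le\p(\mathtt{Hol}^\gamma(\beta))$
for every model and every $\gamma$ that has $\alpha$ and $\beta$ as
subformulas. Mutual consequence is denoted by $\equiv$.
\end{definition}

In \cite{DGLS} a model assigns a meaning to each level
$(\beta_1,\ldots,\beta_k)$ of the syntactical tree of $\gamma$. That
meaning is the input conjugated by
$U_{\beta_1}\otimes\cdots\otimes U_{\beta_k}$, so the two
formulations agree.

Since the constants have fixed pure meanings, their qubits can be
eliminated. Let $\K_\alpha$ be the tensor product of the qubits of
the occurrences of variables in $\alpha$ (it is $\mathbb C$ if there
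are none), and let $d_\alpha$ be its dimension. Let
$J_\alpha:\K_\alpha\to\mathcal H^\alpha$ be the isometry that inserts
$|0\rangle$ for each $\ff$ and $|1\rangle$ for each $\vt$.

\begin{definition}\emph{(Bias, effect and readings)}

The \emph{bias} and the \emph{effect} of $\alpha$ are the operators
of $\K_\alpha$ given by
\[
B(\alpha):=J_\alpha^\dagger U_\alpha^\dagger(\I\otimes\mathsf Z)U_\alpha J_\alpha,
\qquad E(\alpha):=\tfrac12(\I-B(\alpha)).
\]
The \emph{readings} of $\alpha$ are the three formulas $\pi\alpha$,
where the prefix $\pi$ is empty, $\sn$ or $\sid$. We put
$\vec B(\alpha):=(B(\alpha),B(\sn\alpha),B(\sid\alpha))$.
\end{definition}

\begin{lemma}\label{le:bias}\leavevmode
\begin{enumerate}
\item $\vec B(\qq)=(\mathsf Z,-\mathsf Y,\mathsf X)$,
$\vec B(\ff)=(1,0,0)$ and $\vec B(\vt)=(-1,0,0)$.
\item If $\vec B(\alpha)=(B_1,B_2,B_3)$, then
\begin{gather*}
\vec B(\lnot\alpha)=(-B_1,-B_2,B_3),\qquad
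\vec B(\sn\alpha)=(B_2,-B_1,B_3),\\
\vec B(\sid\alpha)=(B_3,-B_2,B_1).
\end{gather*}
\item Let $\kappa=\alpha\uplus\delta$ and $C=B(\alpha)$, or let
$\kappa=\intercal(\alpha,\beta,\delta)$ and
$C=\I-2E(\alpha)\otimes E(\beta)$. If
$\vec B(\delta)=(B_1,B_2,B_3)$, then
\[
\vec B(\kappa)=(C\otimes B_1,\ C\otimes B_2,\ \I\otimes B_3).
\]
\item The three components of $\vec B(\alpha)$ anticommute pairwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are obtained by conjugating the Pauli matrices by
the three one-qubit gates. The gate in (3) is
$(\I-Q)\otimes\I+Q\otimes\mathsf X$, where $Q$ projects onto the
truth of all controls. Conjugation by it fixes $\I\otimes\mathsf X$,
and it sends $\I\otimes\mathsf Z$ and $\I\otimes\mathsf Y$ to
$(\I-2Q)\otimes\mathsf Z$ and $(\I-2Q)\otimes\mathsf Y$. The
remaining circuits and the isometries act factor by factor, which
gives (3). Item (4) follows from (1)--(3) by induction.
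\end{proof}

From now on $S$ is a finite set of formulas closed under subformulas.

\begin{definition}\emph{(Local model)}

A family $(\sigma_\alpha)_{\alpha\in S}$, where $\sigma_\alpha$ is an
operator of $\K_\alpha$, is \emph{coherent} iff, for each compound
$\kappa\in S$ and each argument $\alpha$ of its principal connective,
the partial trace of $\sigma_\kappa$ onto the corresponding factor
$\K_\alpha$ is $\sigma_\alpha$. (For a unary connective this means
$\sigma_\kappa=\sigma_\alpha$.) A \emph{local model} on $S$ is a
coherent family of density operators. In a local model we put
$\p(\alpha):=\tr(\sigma_\alpha E(\alpha))$.
\end{definition}

The simplest example is the \emph{uniform} local model,
$\sigma_\alpha=\I/d_\alpha$. The first item of the next lemma is a
local counterpart of \cite[Lemma 4.2]{DGLS}.

\begin{lemma}\label{le:local}\leavevmode
\begin{enumerate}
\item A local model on $S$ extends to every larger finite set closed
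under subformulas.
\item Let $\alpha,\beta\in S$. Then $\alpha\vDash\beta$ iff
$\p(\alpha)\le\p(\beta)$ in every local model on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give each new variable the state $\I/2$, and each new compound
formula the tensor product of the states of its arguments.

(2) A state whose reduced state on some qubit is pure factorizes at
that qubit. So the inputs for $\gamma$ that respect the constants are
the states $J_\gamma\sigma J_\gamma^\dagger$. Each $U_\beta$ is
unitary, so two occurrences of $\beta$ have the same contextual
meaning iff $\sigma$ has the same reduced state on both. Hence the
admissible inputs for $\gamma$ correspond exactly to the local models
on the subformulas of $\gamma$, with the same probabilities. By (1),
a local model on $S$ yields one on the subformulas of $\gamma$ with
the same $\sigma_\alpha$ and $\sigma_\beta$, and conversely. Every
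other context can be given its uniform local model.
\end{proof}

\section{Tame formulas and their models}

\begin{definition}\emph{(Coins and tame formulas)}

A formula $\alpha$ is \emph{false} if $B(\alpha)=\I$, \emph{true} if
$B(\alpha)=-\I$, a \emph{coin} if $B(\alpha)=0$, and \emph{proper} if
$B(\alpha)^2=\I$ and $B(\alpha)\ne\pm\I$. We call these four
properties \emph{types}. A formula is \emph{tame} iff it has no
subformula $\intercal(\alpha,\beta,\delta)$ in which $\alpha$ or
$\beta$ is a coin.
\end{definition}

\begin{example}
By Lemma~\ref{le:bias}, the bias of a Boolean formula (one built from
atomic formulas by $\lnot,\land,\lor,\uplus$) is an involution. The
same holds for formulas in the five primitive connectives that
contain no constant, and for Boolean combinations of these. All such
formulas are therefore tame. The formulas $\hh=\sid\ff$ and
$\sid(\qq\land\rr)$ are tame coins, whereas $\hh\land\qq$ is not
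tame.
\end{example}

Subformulas and readings of tame formulas are tame. In this section
all members of $S$ are assumed to be tame.

Suppose that $\theta=\pi\intercal(\alpha,\beta,\delta)$, where $\pi$
is empty or $\sn$, and that $\pi\delta$ is false or true. We put
$\theta^+:=\theta$ in the first case and $\theta^+:=\lnot\theta$ in
the second. In both cases Lemma~\ref{le:bias} gives
\begin{equation}\label{eq:conj}
E(\theta^+)=E(\alpha)\otimes E(\beta)\otimes\I .
\end{equation}

\begin{definition}\emph{(Basic formulas and literals)}

The following readings of members of $S$ are \emph{basic}. In the
last two clauses $\pi$ is empty or $\sn$.
\begin{itemize}
\item The three readings of a variable.
\item The \emph{free} readings: $\pi(\alpha\uplus\delta)$ and
$\pi\intercal(\alpha,\beta,\delta)$, when $\pi\delta$ is proper, some
control is proper and no control is false.
\item The \emph{conjunctive} readings:
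$\pi\intercal(\alpha,\beta,\delta)$, when $\pi\delta$ is false or
true and both controls are proper.
\end{itemize}
A \emph{literal} is a basic formula $\theta$ or its negation
$\lnot\theta$. The \emph{complement} $\ell\mapsto\bar\ell$ exchanges
$\theta$ with $\lnot\theta$ and $\ff$ with $\vt$, and it fixes $\hh$.
\end{definition}

We say that $\theta$ \emph{reduces to} $\theta'$ when $B(\theta)$ is
$B(\theta')$ tensored with the identity on the remaining arguments.

\begin{lemma}\label{le:normal}
Every reading $\theta$ of a member of $S$ has one of the four types.
It has a \emph{normal form} $\theta^*$, which is $\ff$, $\vt$, $\hh$
or a literal according as $\theta$ is false, true, a coin or proper.
Tameness, types and normal forms are computable in polynomial time.
\end{lemma}

\begin{proof}
Let $\theta=\pi\kappa$. We use induction on $\kappa$ and
Lemma~\ref{le:bias}, always taking the first clause that applies.
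\begin{enumerate}
\item[(R1)] If $\kappa$ is atomic, then $\theta$ is basic, a constant
or a coin.
\item[(R2)] If $\kappa$ begins with a unary connective, or if
$\kappa$ is compound and $\pi=\sid$, then $\theta$ is, or reduces to,
a possibly negated reading of an argument of $\kappa$.
\item[(R3)] Let $\kappa=\alpha\uplus\delta$. If $\alpha$ or
$\pi\delta$ is a coin, so is $\theta$. If one of them is false
(true), then $\theta$ reduces to the other (to its negation).
Otherwise $\theta$ is free.
\item[(R4)] Let $\kappa=\intercal(\alpha,\beta,\delta)$; the controls
are not coins. If $\pi\delta$ is a coin, so is $\theta$. If a control
is false, $\theta$ reduces to $\pi\delta$. If both are true, it
reduces to $\lnot\pi\delta$. If $\pi\delta$ is false or true and one
control is true, $\theta^+$ reduces to the other control. Otherwise
$\theta$ is free or conjunctive.
\end{enumerate}
Basic formulas are proper, because a tensor product of involutions is
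scalar only if each factor is. Put $\theta^*=\theta$ for constants
and basic formulas, and $\theta^*=\hh$ for coins. In all other cases
pass the normal form along the reduction, taking complements for
negations. This is a bottom-up computation on at most $3|S|$
readings. Run on arbitrary formulas, it also detects the first
violation of tameness.
\end{proof}

\begin{definition}\emph{(The literal preorder and valuations)}

Let $\le$ be the least preorder on the set consisting of the literals
and $\hh$ such that
\begin{itemize}
\item $\theta^+\le\alpha^*$ and $\theta^+\le\beta^*$ for every
conjunctive $\theta=\pi\intercal(\alpha,\beta,\delta)$;
\item $\ell\le\ell'$ implies $\bar\ell'\le\bar\ell$.
\end{itemize}
A \emph{valuation} is a real function $v$ on this set that is
monotone and satisfies $v(\bar\ell)=-v(\ell)$. In particular,
$v(\hh)=0$.
\end{definition}

The next theorem says that, to first order around the probability
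$\frac12$, this preorder is the only constraint on models. There is a
quantum obstacle to overcome. A conjunction has the same probability
as its two members only if these are perfectly correlated, and
perfect correlations can destroy the coherences that other readings
of the same formulas need. We use the familiar description of the
tangent cone to the positive operators to show that this conflict is
only of second order.

\begin{theorem}\label{th:realize}
For every valuation $v$ and every $\eta>0$ there are $\varepsilon>0$
and a local model on $S$ such that
\[
\bigl|\p(\varphi)-\tfrac12-\varepsilon v(\varphi^*)\bigr|\le\varepsilon\eta
\]
whenever $\varphi\in S$ is proper or a coin.
\end{theorem}

\begin{proof}
We construct a local model $(\sigma_\kappa)$ and a coherent family
$(\tau_\kappa)$ of traceless self-adjoint operators such that, for
all $\kappa\in S$:
\begin{enumerate}
\item[(a)] $\sigma_\kappa$ commutes with the components of
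$\vec B(\kappa)$;
\item[(b)] $\tau_\kappa=N_\kappa+M_\kappa+M_\kappa^\dagger$, where
$N_\kappa\ge0$ commutes with the components of $\vec B(\kappa)$ and
$\ran M_\kappa\subseteq\ran\sigma_\kappa$;
\item[(c)] $\tr(\sigma_\kappa E(\theta))=\frac12$ and
$\tr(\tau_\kappa E(\theta))=v(\theta^*)$ for every proper reading
$\theta$ of $\kappa$.
\end{enumerate}
We proceed by induction on $\kappa$. It is enough to check (c) for
basic readings. For the others it is inherited along the reductions,
by coherence and because $v(\bar\ell)=-v(\ell)$.

\smallskip
(I) \emph{Atomic formulas and unary connectives.} For a constant take
$\sigma=1$ and $\tau=0$. For a variable take
\[
\sigma_\qq=\I/2,\qquad \tau_\qq=-\sum_\pi v(\pi\qq)B(\pi\qq),\qquad
N_\qq=0,\qquad M_\qq=\tau_\qq/2 .
\]
A unary connective only permutes the components of $\vec B$ up to
sign, so the operators of its argument can be kept.

\smallskip
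(II) \emph{$\kappa$ is $\alpha\uplus\delta$ or
$\intercal(\alpha,\beta,\delta)$ and has no conjunctive reading.}
For $\uplus$, omit everything that refers to $\beta$. Put
$\sigma_\kappa=\sigma_\alpha\otimes\sigma_\beta\otimes\sigma_\delta$
and, provisionally,
\[
\tau_\kappa=\tau_\alpha\otimes\sigma_\beta\otimes\sigma_\delta
+\sigma_\alpha\otimes\tau_\beta\otimes\sigma_\delta
+\sigma_\alpha\otimes\sigma_\beta\otimes\tau_\delta .
\]
Define $N_\kappa$ and $M_\kappa$ by the analogous sums. Coherence,
(a) and (b) hold by Lemma~\ref{le:bias}(3).

Suppose that $\kappa$ has a free reading $\pi\kappa$. Then
$\tr(\sigma_\delta B(\pi\delta))=0$, whence
$\tr(\sigma_\kappa E(\pi\kappa))=\frac12$. One control, say $\alpha$,
is proper, and $\beta$ is proper or true. Put
$G=\sigma_\alpha B(\alpha)\otimes\sigma_\beta$, so that $\tr G=0$.
With $C$ as in Lemma~\ref{le:bias}(3), the number $\tr(GC)$ is $1$
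for $\uplus$, and it is $\tr(\sigma_\beta E(\beta))\in\{\frac12,1\}$
for $\intercal$. The operator
\[
R_\pi=G\otimes\sigma_\delta B(\pi\delta)
\]
is self-adjoint by (a), its range lies in $\ran\sigma_\kappa$, and
its partial trace onto each argument vanishes. For $\pi'\ne\pi$,
condition (a) and anticommutation give
$\tr(\sigma_\delta B(\pi\delta)B(\pi'\delta))=0$. Hence
$\tr(R_\pi B(\pi'\kappa))$ is nonzero for $\pi'=\pi$ and zero
otherwise. Adding to $\tau_\kappa$ a suitable real multiple of
$R_\pi$ for each free reading (and half of it to $M_\kappa$), we
obtain (c).

\smallskip
(III) \emph{$\kappa=\intercal(\alpha,\beta,\delta)$ has a conjunctive
reading $\theta=\pi\kappa$.} Since $B(\pi\delta)=\pm\I$,
anticommutation shows that the other two readings of $\delta$ are
coins. So are the other two readings of $\kappa$. Put
\[
x=v(\alpha^*),\qquad y=v(\beta^*),\qquad z=v(\theta^+)\le\min(x,y).
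\]
Write $E_1=E(\alpha)$, $E_0=\I-E_1$, $F_1=E(\beta)$, $F_0=\I-F_1$.
These are projections. By (a) and (c), the operators
$\sigma_\alpha^a=2E_a\sigma_\alpha$ and
$\sigma_\beta^b=2F_b\sigma_\beta$ are states. Let
$\omega_{ab}=\sigma_\alpha^a\otimes\sigma_\beta^b$ and
$\sigma'=\frac12(\omega_{00}+\omega_{11})$. The reduced states of
$\sigma'$ are $\sigma_\alpha$ and $\sigma_\beta$. Define
\begin{align*}
\Lambda_\alpha&=\sum_{a}(E_aN_\alpha+E_aM_\alpha+M_\alpha^\dagger E_a)
\otimes\sigma_\beta^a,\\
\Lambda_\beta&=\sum_{b}\sigma_\alpha^b\otimes
(F_bN_\beta+F_bM_\beta+M_\beta^\dagger F_b),\\
\Omega&=(x-z)\,\omega_{10}+(y-z)\,\omega_{01}
+z\,\omega_{00}+(z-x-y)\,\omega_{11}.
\end{align*}
Their partial traces, and their traces against $E_1\otimes F_1$, are:
\[
\begin{array}{c|ccc}
 &\text{onto }\K_\alpha&\text{onto }\K_\beta&\text{against }E_1\otimes F_1\\ \hline
\Lambda_\alpha&\tau_\alpha&x(\sigma_\beta^1-\sigma_\beta^0)&x\\
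\Lambda_\beta&y(\sigma_\alpha^1-\sigma_\alpha^0)&\tau_\beta&y\\
\Omega&-y(\sigma_\alpha^1-\sigma_\alpha^0)&-x(\sigma_\beta^1-\sigma_\beta^0)&z-x-y
\end{array}
\]
So $\tau'=\Lambda_\alpha+\Lambda_\beta+\Omega$ has partial traces
$\tau_\alpha$ and $\tau_\beta$, and
$\tr(\tau'(E_1\otimes F_1))=z$. Put
\[
\sigma_\kappa=\sigma'\otimes\sigma_\delta,\qquad
\tau_\kappa=\tau'\otimes\sigma_\delta+\sigma'\otimes\tau_\delta .
\]
Coherence is clear, and (a) and (c) follow from \eqref{eq:conj}. As
to (b), the terms $E_aN_\alpha\otimes\sigma_\beta^a$,
$\sigma_\alpha^b\otimes F_bN_\beta$, $(x-z)\omega_{10}$ and
$(y-z)\omega_{01}$ are positive and commute with $E_1\otimes F_1$.
Call their sum $N'$. The operators
$E_aM_\alpha\otimes\sigma_\beta^a$,
$\sigma_\alpha^b\otimes F_bM_\beta$, $\omega_{00}$ and $\omega_{11}$
have their ranges in $\ran\sigma'$. Hence
$\tau'=N'+M'+M'^\dagger$ with $\ran M'\subseteq\ran\sigma'$. Take
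$N_\kappa=N'\otimes\sigma_\delta+\sigma'\otimes N_\delta$, and define
$M_\kappa$ in the same way. This completes the induction.

\smallskip
(IV) \emph{The model.} Put $s=1-\varepsilon\eta$ and
\[
\rho_\kappa=s\sigma_\kappa+\varepsilon\tau_\kappa+\varepsilon\eta\,\I/d_\kappa .
\]
This is a coherent family of self-adjoint operators of trace $1$. By
(b) we can write $M_\kappa=\sigma_\kappa K$ for some operator $K$.
Then
\[
\rho_\kappa=s\bigl(\I+\tfrac\varepsilon sK\bigr)^\dagger\sigma_\kappa
\bigl(\I+\tfrac\varepsilon sK\bigr)+\varepsilon N_\kappa
+\Bigl(\frac{\varepsilon\eta}{d_\kappa}\I
-\frac{\varepsilon^2}sK^\dagger\sigma_\kappa K\Bigr).
\]
For small $\varepsilon>0$ the three summands are positive for all
$\kappa\in S$, so $(\rho_\kappa)$ is a local model. The required
estimate follows from (c) for proper formulas, and it is trivial for
coins.
\end{proof}

\section{A calculus for logical arguments}

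We now turn the reductions of Lemma~\ref{le:normal} into rules. A
\emph{sequent} is an expression $\alpha\vdash\beta$, and
$\alpha\eq\beta$ abbreviates a sequent together with its converse.

\begin{definition}\emph{(The calculus $\mathbf C$)}

The calculus $\mathbf C$ operates on sequents of tame formulas. Below,
$\pi$ is empty or $\sn$.
\begin{enumerate}
\item[(C1)] $\alpha\vdash\alpha$;\quad $\ff\vdash\alpha$;\quad
$\alpha\vdash\vt$;\quad $\lnot\lnot\alpha\eq\alpha$;\\
from $\alpha\vdash\beta$ and $\beta\vdash\delta$ infer
$\alpha\vdash\delta$;\\
from $\alpha\vdash\beta$ infer $\lnot\beta\vdash\lnot\alpha$.
\item[(C2)] From $\alpha\vdash\lnot\alpha$ and
$\lnot\beta\vdash\beta$ infer $\alpha\vdash\beta$.
\item[(C3)] $\varphi\eq\hh$, where $\varphi$ is $\lnot\hh$,
$\sid\vt$, $\sn\ff$ or $\sn\vt$; and
\begin{align*}
\sid\lnot\alpha&\eq\sid\alpha, & \sn\lnot\alpha&\eq\lnot\sn\alpha,\\
\sid\sn\alpha&\eq\sid\alpha, & \sn\sn\alpha&\eq\lnot\alpha,\\
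\sid\sid\alpha&\eq\alpha, & \sn\sid\alpha&\eq\lnot\sn\alpha,\\
\sid(\alpha\uplus\delta)&\eq\sid\delta, &
\sid{\intercal}(\alpha,\beta,\delta)&\eq\sid\delta .
\end{align*}
\item[(C4)] Let $\theta=\pi(\alpha\uplus\delta)$, and let
$(\varphi,\psi)$ be $(\alpha,\pi\delta)$ or $(\pi\delta,\alpha)$.\\
From $\varphi\vdash\ff$ infer $\theta\eq\psi$;\\
from $\vt\vdash\varphi$ infer $\theta\eq\lnot\psi$;\\
from $\varphi\eq\hh$ infer $\theta\eq\hh$.
\item[(C5)] Let $\theta=\pi\intercal(\alpha,\beta,\delta)$, and let
$(\varphi,\psi)$ be $(\alpha,\beta)$ or $(\beta,\alpha)$.\\
From $\varphi\vdash\ff$ infer $\theta\eq\pi\delta$;\\
from $\vt\vdash\alpha$ and $\vt\vdash\beta$ infer
$\theta\eq\lnot\pi\delta$;\\
from $\pi\delta\eq\hh$ infer $\theta\eq\hh$;\\
from $\pi\delta\vdash\ff$ infer $\theta\vdash\psi$;\\
from $\pi\delta\vdash\ff$ and $\vt\vdash\varphi$ infer
$\psi\vdash\theta$;\\
from $\vt\vdash\pi\delta$ infer $\lnot\theta\vdash\psi$;\\
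from $\vt\vdash\pi\delta$ and $\vt\vdash\varphi$ infer
$\psi\vdash\lnot\theta$.
\end{enumerate}
\end{definition}

The principles in (C1), most of those in (C3), and
$\alpha\land\beta\vdash\alpha$, $\alpha\land\beta\vdash\beta$ were
shown to be valid in \cite{DGLS}. Rule (C2) is the Kleene condition
for lattices with involution \cite{Kalman}. The separation argument
below is the one used for implication graphs in 2-satisfiability
\cite{APT}.

\begin{theorem}\label{th:complete}
Let $\alpha,\beta$ be tame, and let $S$ be the set of their
subformulas. The following are equivalent:
\begin{enumerate}
\item $\alpha\vDash\beta$;
\item $\alpha^*=\ff$, or $\beta^*=\vt$, or $\alpha^*\le\beta^*$, or
both $\alpha^*\le\overline{\alpha^*}$ and
$\overline{\beta^*}\le\beta^*$;
\item $\alpha\vdash\beta$ is derivable in $\mathbf C$.
\end{enumerate}
These conditions are decidable in polynomial time.
\end{theorem}

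\begin{proof}
In the uniform local model a formula has probability $0$ iff it is
false, and probability $1$ iff it is true. We use this twice.

\smallskip
(1)$\Rightarrow$(2). Suppose that (2) fails. If $\alpha^*=\vt$ or
$\beta^*=\ff$, the uniform local model refutes $\alpha\vDash\beta$.
Otherwise each of $\alpha^*,\beta^*$ is a literal or $\hh$.

Assume first that $\alpha^*\not\le\overline{\alpha^*}$, and let
$W=\{\ell:\alpha^*\le\ell\}$. Writing $1_W$ for the indicator
function, put
\[
v(\ell)=1_W(\ell)-1_W(\bar\ell).
\]
This is a valuation, and $v(\alpha^*)=1$. Since $\beta^*\notin W$, we
have $v(\beta^*)\le0$. If instead
$\overline{\beta^*}\not\le\beta^*$, apply the same construction to
the pair $\overline{\beta^*}\not\le\overline{\alpha^*}$. In both
cases $v(\alpha^*)-v(\beta^*)\ge1$. Theorem~\ref{th:realize} with
$\eta=\frac13$ gives a local model in which $\p(\alpha)>\p(\beta)$.

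\smallskip
(2)$\Rightarrow$(3). By (C1) and $\lnot\hh\eq\hh$ we can derive
$\lnot\ell\eq\bar\ell$ for every normal form $\ell$. Each step in
(R1)--(R4) is an instance of a rule in (C1), (C3), (C4) or (C5), up
to contraposition and double negation, and the premises of that rule
express the types of earlier readings. By induction,
$\theta\eq\theta^*$ is derivable for every reading $\theta$. Then
(C5) and (C1) yield $\ell\vdash\ell'$ whenever $\ell\le\ell'$. So the
first three alternatives of (2) give $\alpha\vdash\beta$ by (C1), and
the fourth gives it by (C2).

\smallskip
(3)$\Rightarrow$(1). By Lemma~\ref{le:local} each rule can be checked
in local models on a set that contains all its formulas. The rules
(C1) and (C3) are sound by Lemma~\ref{le:bias}. The premises of (C2)
say that $\p(\alpha)\le\frac12\le\p(\beta)$.

If $\varphi\vDash\ff$ then $\varphi$ is false, and if
$\vt\vDash\varphi$ then $\varphi$ is true. We claim that a tame
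$\varphi$ with $\varphi\equiv\hh$ is a coin. It is neither false nor
true, so we must exclude that it is proper. There is a valuation that
vanishes on no literal: proceeding upwards through $S$, give each
non-conjunctive basic formula the value $1$, and give each
$\theta^+$, for conjunctive $\theta$, a negative value below the
values of the normal forms of its controls. By
Theorem~\ref{th:realize}, with $\eta$ small, a proper formula has a
probability different from $\frac12$ in some local model. This proves
the claim. The soundness of (C4) and (C5) now follows from
Lemma~\ref{le:bias}(3) and \eqref{eq:conj}.

\smallskip
Finally, $\le$ is reachability in a directed graph with $O(|S|)$
vertices and edges. Hence (2) is decidable in polynomial time, by
Lemma~\ref{le:normal}.
\end{proof}

\begin{corollary}\label{co:boolean}\leavevmode
\begin{enumerate}
\item The Boolean fragment of \HQCL\ is axiomatized by \textup{(C1)},
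\textup{(C2)}, the first two rules of \textup{(C4)} with $\pi$ empty,
the axioms $\alpha\land\beta\vdash\alpha$ and
$\alpha\land\beta\vdash\beta$, and the rules that infer
$\beta\vdash\alpha\land\beta$ and $\beta\vdash\beta\land\alpha$ from
$\vt\vdash\alpha$.
\item For formulas built from variables by $\lnot,\land,\lor$, it is
enough to add \textup{(C2)} to reflexivity, transitivity and the
principles of \cite[Theorem 5.1]{DGLS}.
\end{enumerate}
\end{corollary}

\begin{proof}
For Boolean formulas the derivation in (2)$\Rightarrow$(3) involves
only the empty prefix and no coins. It uses (C5) only with
$\delta=\ff$, and those instances follow from the listed rules. In
case (2) all subformulas are proper, so passing to normal forms only
removes initial double negations.
\end{proof}

\begin{example}
We have $\qq\land\lnot\qq\le\qq\le\lnot(\qq\land\lnot\qq)$, and
similarly the complement of $\rr\lor\lnot\rr$ lies below
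$\rr\lor\lnot\rr$. Hence
\[
\qq\land\lnot\qq\vDash\rr\lor\lnot\rr .
\]
This argument fails in the four-element De Morgan lattice whose
negation has two fixed points, where all principles of
\cite[Theorem 5.1]{DGLS} hold. So (C2) cannot be omitted from
Corollary~\ref{co:boolean}(2). On the other hand, the only literals
above $\qq\land\rr$ are itself, $\qq$ and $\rr$. This recovers the
failure of commutativity found in \cite{DGLS}.
\end{example}

\section{The complexity of logical arguments}

What happens when a coin is allowed to control a Toffoli gate? A coin
cannot be correlated with anything, so
$\p(\hh\land\alpha)=\frac12\p(\alpha)$ in every model. This small
amount of arithmetic has a large effect. Below, $n$ is the total
length of $\alpha$ and $\beta$, and $\Delta(\alpha,\beta)$ is the
maximum of $\p(\alpha)-\p(\beta)$ over all local models on their
subformulas. Thus $\alpha\vDash\beta$ iff $\Delta(\alpha,\beta)\le0$.
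Hardness refers to polynomial-time many-one reductions.

\begin{theorem}\label{th:complexity}\leavevmode
\begin{enumerate}
\item The consequence relation of \HQCL\ belongs to
\textup{EXPSPACE}.
\item For the formulas in which $\sid$ and $\sn$ are applied only to
constants, consequence is \textup{EXPTIME}-complete. It remains so
for the formulas built from one variable and $\hh$ by $\lnot$ and
$\land$.
\item For arbitrary formulas, the promise problem of distinguishing
$\alpha\vDash\beta$ from $\Delta(\alpha,\beta)\ge2^{-2^n}$ is
\textup{EXPTIME}-complete.
\end{enumerate}
\end{theorem}

The lower bounds need two lemmas. The first encodes a computation by
a probability distribution with two pairs of equal marginals. It rests
on the standard duality between stationary distributions and value
functions of Markov decision processes.\footnote{See \cite{Puterman}.
Related EXPTIME lower bounds are known for inclusion logic
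\cite{HKMV}, which compares supports instead of marginals, and for
quantum interactive proofs with a doubly exponentially small gap
\cite{IKW}. Our additional task is to express all constraints exactly
by one inequality between two formulas.} If $G$ is a list of
coordinates, $x_G$ denotes the corresponding list of entries of $x$.

\begin{lemma}\label{le:game}
Let $\mathcal A$ be a language in \textup{EXPTIME}. From an input
word one can compute in polynomial time a system $\Sigma$ of
homogeneous linear equations in $x\in\{0,1\}^N$, with integer
coefficients of absolute value at most $2$, a coordinate $+$, a
number $m\le N$, and lists of coordinates
$G_1,\hat G_1,G_2,\hat G_2$, with $G_i$ and $\hat G_i$ of equal
length, such that the following hold.
\begin{enumerate}
\item If the word is in $\mathcal A$, there is a random solution $x$
of $\Sigma$ such that $x_{G_i}$ and $x_{\hat G_i}$ have the same
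distribution for $i=1,2$, and $\Pr(x_+=1)\ge2^{-2^m-m}$.
\item If the word is not in $\mathcal A$, there are functions
$\Phi_1,\Phi_2$ with values in $[-1,1]$ such that every solution $x$
of $\Sigma$ satisfies
\[
x_+\le\sum_{i=1,2}\bigl(\Phi_i(x_{G_i})-\Phi_i(x_{\hat G_i})\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
EXPTIME equals alternating polynomial space \cite{CKS}. So the input
determines a game with $D=2^m-1$ rounds, whose configurations are
strings of polynomial length, with $m$ polynomially bounded. In each
round the first player chooses a bit $e$, then the second player
chooses a bit $b$, and a circuit of polynomial size updates the
configuration. The word is in $\mathcal A$ iff the first player can
force the final configuration to be accepting.

A \emph{position} $s$ consists of a configuration, an $m$-bit round
counter and a flag. The flag is $1$ in the initial position $s_0$ and
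is set to $0$ whenever $b=1$. A position is \emph{final} when its
counter is $D$. Let $\nu(s,e,b)$ be the next position, with
$\nu(s,e,b)=s_0$ for final $s$. Put $R(s)=-1$ if $s$ is final and not
accepting, $R(s)=1$ if $s$ is final and accepting and its flag is
$1$, and $R(s)=0$ otherwise.

Take a circuit of NOT and AND gates that computes, from $(s,e,b)$,
the position $\nu(s,e,b)$, the bit $1-b$, and the indicators $x_+$ of
$R(s)=1$ and $x_-$ of $R(s)=-1$. The coordinates of $x$ are its
wires, a coordinate $x_{\mathrm{on}}$, and the auxiliary coordinates
introduced next. The system $\Sigma$ consists of
\begin{itemize}
\item $x_i+x_k=x_{\mathrm{on}}$ for each NOT gate from $i$ to $k$,
and also for each input $i$, with a new coordinate $k$;
\item $x_i+x_j=2x_k+x_l$ for each AND gate from $i,j$ to $k$, with a
new coordinate $l$;
\item $x_-=0$.
\end{itemize}
Its solutions are the zero vector and, for $x_{\mathrm{on}}=1$, the
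correct computations with $R(s)\ne-1$. Each of the four lists begins
with $x_{\mathrm{on}}$. Then $G_1$ continues with $(s,e,b)$,
$\hat G_1$ with $(s,e,1-b)$, $G_2$ with $s$, and $\hat G_2$ with
$\nu(s,e,b)$.

(1) Let a winning strategy play against independent fair bits. Choose
a time uniformly in $\{0,\ldots,D\}$, and let $(s,e,b)$ be the
position and the two moves at that time. (At time $D$, take $e=0$ and
a new fair bit $b$.) Since $b$ is fair and independent of $(s,e)$,
the first pair of lists has equal distributions. So has the second,
because $\nu$ advances the time cyclically. The value $R(s)=-1$ never
occurs, and $R(s)=1$ has probability $2^{-D}2^{-m}$.

(2) Define $V(s)=R(s)$ for final $s$, and
$V(s)=\max_e\frac12\sum_bV(\nu(s,e,b))$ otherwise. Then $|V|\le1$.
Against any deterministic strategy, at least one sequence of moves of
the second player ends with $R=-1$, and at most one ends with $R=1$.
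Hence $V(s_0)\le0$. It follows that, for all $s$ and $e$,
\[
R(s)\le V(s)-\tfrac12V(\nu(s,e,0))-\tfrac12V(\nu(s,e,1)).
\]
This is the required inequality for
$\Phi_1(x_{\mathrm{on}},s,e,b)=\frac12x_{\mathrm{on}}V(\nu(s,e,b))$
and $\Phi_2(x_{\mathrm{on}},s)=x_{\mathrm{on}}V(s)$. For the zero
vector both sides vanish.
\end{proof}

Suppose that $\sid$ and $\sn$ are applied only to constants. By
Lemma~\ref{le:bias} the effects of all subformulas are then diagonal.
Deleting the off-diagonal entries in a local model preserves
coherence and probabilities. So we may regard a local model as a
coherent family of \emph{probability distributions}, with one random
bit for each occurrence of a variable. We have
$\p(\varphi)=\Ex\,e_\varphi$, where the \emph{value} $e_\varphi$ is
the diagonal of $E(\varphi)$. The value of a variable is its bit, and
\[
e_\hh=\tfrac12,\qquad e_{\lnot\varphi}=1-e_\varphi,\qquad
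e_{\varphi\land\psi}=e_\varphi e_\psi .
\]
Every dyadic $r\in(0,1)$ is the value of a formula $[r]$ without
variables. Put $[\frac12]=\hh$, $[r]=\hh\land[2r]$ for $r<\frac12$,
and $[r]=\lnot[1-r]$ for $r>\frac12$. If the reduced denominator of
$r$ is $2^k$, then $[r]$ has length $O(k)$ and contains $k$
occurrences of $\hh$. We also put
\[
\varphi^{r}:=\lnot(\hh\land\lnot([r]\land\varphi)),
\qquad\text{whose value is }\tfrac12(1+re_\varphi).
\]

\begin{definition}\emph{(Balanced systems and their tests)}

A \emph{balanced system} has binary unknowns $z_j$, each declared
\emph{left} or \emph{right}, and equations
\[
\sum_{j\ \mathrm{left}}a_{kj}z_j=\sum_{j\ \mathrm{right}}a_{kj}z_j .
\]
The $a_{kj}$ are nonnegative integers, each unknown occurs in some
equation, and in each equation the two sides have the same sum of
coefficients. Give the $k$-th equation a \emph{label}
$\rho_k=p_k/2^t<1$, where the $p_k$ are distinct odd primes. The
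\emph{weight} of $z_j$ is $r_j=\prod_k\rho_k^{a_{kj}}$. Its
\emph{factor} is the formula $\lnot([1-r_j]\land\qq)$ if $z_j$ is
left, and $\lnot([1-r_j]\land\lnot\qq)$ if $z_j$ is right. A
\emph{test} for the system is a conjunction of all the factors, in
any order and with any bracketing.
\end{definition}

We identify $z_j$ with the bit of the occurrence of $\qq$ in its
factor. The second lemma shows that a test measures the probability
with which its system is violated.

\begin{lemma}\label{le:test}
Let $\gamma$ be a test, let $c$ be the product of the weights of the
right unknowns, and put $T=e_\gamma/c$. Let
$L\ge t\sum_{k,j}a_{kj}$ and $\lambda=2^{-2L-3}$.
\begin{enumerate}
\item $|T-1|\le2^L$, and $T=1$ iff all the equations hold.
\item In every local model, $\Ex(T-1)\ge\lambda\Pr(T\ne1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A left factor has value $r_j^{z_j}$, and a right factor has value
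$r_j^{1-z_j}$. Hence $T=\prod_k\rho_k^{D_k}$, where $D_k$ is the left
side minus the right side of the $k$-th equation. So $T$ is a
quotient of two positive integers not exceeding $2^L$. By unique
factorization, $T=1$ iff all $D_k$ vanish.

(2) All occurrences of $\qq$ have the same probability, and the
system is balanced. Therefore $\Ex D_k=0$ for all $k$, so
$\Ex\ln T=0$ and
\[
\Ex(T-1)=\Ex(T-1-\ln T).
\]
The function $u-1-\ln u$ is convex, has its minimum $0$ at $u=1$, and
has second derivative at least $\frac14$ on $(0,2]$. If $T\ne1$, then
$|T-1|\ge2^{-L}$, whence $T-1-\ln T\ge2^{-2L}/8=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complexity}]
(I) \emph{Upper bounds.} Let $S$ be the set of subformulas of
$\alpha$ and $\beta$. By Lemma~\ref{le:bias} the effects have entries
in $\mathbb Q(i)$ and are computable in time $2^{O(n)}$. Write each
$\sigma_\varphi$ as $Q_\varphi Q_\varphi^\dagger$, with unknown
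$Q_\varphi$. By Lemma~\ref{le:local}, the statement
$\alpha\nvDash\beta$ becomes an existential sentence of length
$2^{O(n)}$ over the ordered field of real numbers. Such sentences are
decidable in space polynomial in their length \cite{Canny}. This
proves (1).

In case (2) local models are families of distributions, so
$\Delta(\alpha,\beta)$ is the optimum of a rational linear program of
size $2^{O(n)}$. Linear programs are solvable in polynomial time
\cite{GLS}.

For (3), expand each $d_\varphi\sigma_\varphi$ in tensor products of
Pauli matrices. The coefficient of $\I$ is $1$, and coherence merely
identifies some of the other coefficients. After these
identifications the local models form a convex subset of $[-1,1]^k$,
where $k=2^{O(n)}$, that contains $[-4^{-n},4^{-n}]^k$. Membership of
a rational point is a test of positive semidefiniteness. Given such a
membership test, and inner and outer balls, the maximum of a rational
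linear function can be approximated within $2^{-j}$ in time
polynomial in $j$ and in the size of the data
\cite[Section 4.3]{GLS}. Take $j=2^n+2$.

\smallskip
(II) \emph{Two tests.} For the lower bounds we start from the data of
Lemma~\ref{le:game}. Add a new coordinate $o$. The bit $x_w$ will be
represented as $z_w\oplus z_o$, so that all the bits $z_w$ can be
fair. Note that then
\begin{equation}\label{eq:flip}
z_w-z_o=(1-2z_o)\,x_w .
\end{equation}
The balanced system $\Sigma_0$ has the following unknowns and
equations.
\begin{itemize}
\item For each coordinate $w$, including $o$: a left unknown $z_w$, a
right unknown $z'_w$, and the equation $z_w=z'_w$.
\item For each equation $\sum_w a_wx_w=0$ of $\Sigma$: the equation
obtained from $\sum_w a_w(z_w-z_o)=0$ by collecting terms, moving the
negative ones to the right, and priming them.
\item For the $k$-th entry $w$ of the list $(o,G_i)$: a left unknown
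$y^i_k$ and the equation $y^i_k=z'_w$. In the same way, left unknowns
$\hat y^i_k$ for the list $(o,\hat G_i)$.
\item A left unknown $u$, a right unknown $u'$, and the equation
$u+z_o=u'+z'_+$. Its label will be called $\rho$.
\end{itemize}
We label these equations using the first odd primes. By
\eqref{eq:flip}, each solution of $\Sigma_0$ represents a solution
$x$ of $\Sigma$, and $u\ne u'$ iff $x_+=1$.

The balanced system $\Sigma_1$ has the left unknowns $y^i_k$ and
$\hat y^i_k$, new right unknowns $v^i_k$, and the equations
\[
y^i_k=v^i_k,\qquad \hat y^i_k=v^i_k .
\]
Each of them receives the label of the equation of $\Sigma_0$ that
contains the same left unknown. Thus $y^i_k$ and $\hat y^i_k$ have
the same factors in both systems.

Let $\xi_i$ be a conjunction of the factors of the $y^i_k$, and
$\hat\xi_i$ one of the factors of the $\hat y^i_k$. We call these
four formulas \emph{blocks}. Let $\chi$ be the conjunction of the
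factors of $u$ and $u'$. Let $\zeta_0$ and $\zeta_1$ be conjunctions
of the remaining factors of $\Sigma_0$ and of $\Sigma_1$. Our tests
are
\begin{align*}
\gamma_0&=((((\zeta_0\land\chi)\land\xi_1)\land\hat\xi_1)\land\xi_2)\land\hat\xi_2,\\
\gamma_1&=(((\zeta_1\land\xi_1)\land\hat\xi_1)\land\xi_2)\land\hat\xi_2 .
\end{align*}
Write their values as $c_0T_0$ and $c_1T_1$, as in
Lemma~\ref{le:test}, and choose a polynomially bounded integer $L$
that serves for both.

\smallskip
(III) \emph{The argument.} Put
\begin{gather*}
\varepsilon=2^{-2L-1}\lambda,\qquad
\eta=\tfrac18c_0c_1\varepsilon\lambda,\qquad
a=\tfrac12(1+\eta\rho),\qquad b=\tfrac12c_0(1+\varepsilon c_1),\\
\alpha=[b]\land\chi^{\eta},\qquad
\beta=[a]\land(\gamma_0\land\gamma_1^{\varepsilon}).
\end{gather*}
All weights and constants are dyadic numbers in $(0,1)$ with
polynomially many digits, so $\alpha$ and $\beta$ are computable in
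polynomial time. They are built from $\qq$ and $\hh$ by $\lnot$ and
$\land$.

Consider any local model, and let $g=\Pr(u\ne u')$ and
$f_i=\Pr(T_i\ne1)$. The value of $\chi$ is $\rho^{1+u-u'}$. Since
$\Ex u=\Ex u'$, the events $u>u'$ and $u<u'$ both have probability
$g/2$. Hence $\p(\chi)=\rho+\frac12g(1-\rho)^2$, and
\begin{equation}\label{eq:alpha}
\p(\alpha)=ab+\tfrac14\,b\,\eta\,(1-\rho)^2g .
\end{equation}
For $\beta$ we use the identity
\begin{align*}
T_0(1+\varepsilon c_1T_1)-(1+\varepsilon c_1)
={}&(1+\varepsilon c_1)(T_0-1)+\varepsilon c_1(T_1-1)\\
&+\varepsilon c_1(T_0-1)(T_1-1).
\end{align*}
However $T_0$ and $T_1$ are correlated, Lemma~\ref{le:test} bounds
the expectation of the right side from below by
\[
\lambda f_0+\varepsilon c_1\lambda f_1-\varepsilon2^{2L}f_0
\ \ge\ \varepsilon c_1\lambda(f_0+f_1).
\]
The value of $\beta$ is $\frac12ac_0T_0(1+\varepsilon c_1T_1)$, and
$a\ge\frac12$. Therefore
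\begin{equation}\label{eq:beta}
\p(\beta)\ge ab+2\eta(f_0+f_1),\qquad
\text{and }\p(\beta)=ab\text{ if }f_0=f_1=0 .
\end{equation}

\smallskip
(IV) \emph{If the word is not in $\mathcal A$, then
$\alpha\vDash\beta$.} For a list of bits $y=(y_0,y_1,\ldots,y_k)$ of
the appropriate length, put
$\tilde\Phi_i(y)=\Phi_i(y_1\oplus y_0,\ldots,y_k\oplus y_0)$. Let
\[
\Psi=\sum_{i=1,2}\bigl(\tilde\Phi_i(y^i)-\tilde\Phi_i(\hat y^i)\bigr),
\qquad\text{so that }|\Psi|\le4 .
\]
First evaluate $\Psi$ on the bits of $\gamma_0$. When $T_0=1$,
Lemma~\ref{le:game}(2) shows that the indicator of $u\ne u'$ is at
most $\Psi$. Hence $g\le\Ex\Psi+5f_0$.

Now $\Ex\Psi$ depends only on the separate distributions of the four
blocks. These are subformulas of both tests, so by coherence
$\Ex\Psi$ can also be evaluated on the bits of $\gamma_1$. There
$\Psi=0$ whenever $T_1=1$, whence $\Ex\Psi\le4f_1$. Thus
$g\le5(f_0+f_1)$. By \eqref{eq:alpha} and \eqref{eq:beta},
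\[
\p(\alpha)\le ab+\tfrac54\eta(f_0+f_1)\le\p(\beta).
\]

\smallskip
(V) \emph{If the word is in $\mathcal A$, then
$\Delta(\alpha,\beta)\ge2^{-2^n}$.} Take the random solution $x$ of
Lemma~\ref{le:game}(1) and an independent fair bit $z_o$. On
$\gamma_0$ put $z'_o=z_o$, $z_w=z'_w=x_w\oplus z_o$, $u=z_+$ and
$u'=z_o$, and let $y^i,\hat y^i$ be the copies that $\Sigma_0$
prescribes. On $\gamma_1$ let $(y^1,y^2)$ have the same distribution
as on $\gamma_0$, and put $\hat y^i=v^i=y^i$. Both systems are
satisfied with certainty, and every single bit is fair. By
Lemma~\ref{le:game}(1), each block has the same distribution in the
two tests.

We check that the marginals of these two distributions form a local
model, that is, that equal subformulas receive equal distributions.
This is clear for subformulas with at most one occurrence of $\qq$.
Any other subformula is a conjunction of factors. Distinct unknowns
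on the same side have different sets of odd primes in their weights,
so distinct unknowns have distinct factors. Hence a conjunction of
factors occurs at most once in each test, and it occurs in both only
if it lies within a block. In that case the two distributions agree.

Extend this local model to $\alpha$ and $\beta$ by
Lemma~\ref{le:local}(1). Then $f_0=f_1=0$ and $g\ge2^{-2^m-m}$. By
\eqref{eq:alpha} and \eqref{eq:beta},
\[
\p(\alpha)-\p(\beta)=\tfrac14\,b\,\eta\,(1-\rho)^2g>0 .
\]
The formulas $[b]$, $[\eta]$ and $[1-\rho]$ occur in $\alpha$, so
each of these three numbers is at least $2^{-n}$. Also
$m\le N\le n/2$ and $n\ge6$. The difference is therefore at least
$2^{-2-4n-n/2-2^{n/2}}\ge2^{-2^n}$.

\smallskip
Since EXPTIME is closed under complement, (IV) and (V) prove the
lower bounds in (2) and (3).
\end{proof}

The lower bound does not need constants other than the ancillas of
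conjunctions. One can replace $\hh$ by the coin $\sid(\rr\land\rr)$,
where $\rr$ is a second variable. Local models are transferred by
tracing out the new qubits, or by adding them in the state $\I/2$.

Call a calculus \emph{finite} if it consists of finitely many
schematic rules, each with finitely many premises. Call it
\emph{analytic} if there is a finite set of formula schemata with the
following property: every derivable sequent $\alpha\vdash\beta$ has a
derivation whose formulas all arise from these schemata by
substituting subformulas of $\alpha$ and $\beta$. The calculus
$\mathbf C$ is analytic. Indeed, the derivations in the proof of
Theorem~\ref{th:complete} use only subformulas and constants,
preceded by a bounded number of unary connectives.

\begin{corollary}\label{co:nocalculus}
No finite analytic calculus derives exactly the valid arguments of
\HQCL. The same holds for the fragment generated by one variable,
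$\hh$, $\lnot$ and $\land$.
\end{corollary}

\begin{proof}
In such a calculus only polynomially many sequents are relevant to a
given $\alpha\vdash\beta$. The derivable ones among them can be found
in polynomial time by closing under the rules.\footnote{This is the
usual argument for local sets of inference rules; see
\cite{McAllester}.} By Theorem~\ref{th:complexity}(2) we would obtain
$\mathrm P=\mathrm{EXPTIME}$, against the time hierarchy theorem.
\end{proof}

Two questions remain open. The exact consequence problem for the
whole language is EXPTIME-hard and lies in EXPSPACE, but we have not
closed this gap. By Theorem~\ref{th:complexity}(3), any further
difficulty must come from arguments that are violated by less than
$2^{-2^n}$. Moreover, Corollary~\ref{co:nocalculus} does not exclude
a finite calculus that is not analytic.

Theorems~\ref{th:complete} and~\ref{th:complexity} display two sides
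of the same holistic principle. A context is free to correlate its
parts, and for tame formulas this freedom refutes every argument
except those with a short syntactic justification. Yet a formula that
is repeated in a context must keep its entire meaning, and this
meaning has exponentially many parameters. The validity of a tame
argument depends on just three numbers for each subformula. Once a
conjunction can weigh its members by means of a coin, the remaining
parameters become visible to the logic, and they are enough to hold a
computation of exponential length.

\end{document}
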